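# A Plancherel formula for the Lyapunov exponent of Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary Jacobi matrix and weight $\phi^2$, we write $\int\phi^2\log\|T_N\|\,dE$, up to boundary terms, as a sum of $N$ squares that measure the failure of reflectionlessness. This turns Krüger's theorem on probabilistic averages into an identity with error $O(1/N)$, and extends it to unbounded coefficients. We deduce a local Szegő theorem and a linear stability estimate in the probabilistic Denisov–Rakhmanov–Remling theorem for every finite gap set.

## 1. Results

Let $\mathcal X$ be the set of Jacobi matrices
$$(Ju)_n=a_nu_{n+1}+b_nu_n+a_{n-1}u_{n-1},\qquad a_n>0,\quad b_n\in\mathbb R,\quad n\in\mathbb Z,$$
that are limit point at $\pm\infty$, with the topology of coefficientwise convergence. Let $J^{(n)}$ be the $n$-th translate and $J_\Lambda$ the restriction to $\ell^2(\Lambda)$. Put
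$$T_N(z)=\prod_{n=N}^{1}\frac1{a_n}\begin{pmatrix}z-b_n&-1\\a_n^2&0\end{pmatrix},\qquad L_N=\frac1N\log\|T_N\|,\qquad \mu_N=\frac1N\sum_{n=1}^N\delta_{J^{(n)}},$$
$$m_n^+(z)=\langle\delta_n,(J_{[n,\infty)}-z)^{-1}\delta_n\rangle,\qquad m_n^-(z)=\langle\delta_n,(J_{(-\infty,n]}-z)^{-1}\delta_n\rangle .$$
The matrix $J$ is *reflectionless* on $B$ if $a_0^2m_1^+(E+i0)\overline{m_0^-(E+i0)}=1$ a.e. on $B$. We measure the coefficients near $n$ by
$$\kappa_n=1+|\log a_n|+\log(1+a_{n-1}+a_{n+1}+|b_n|+|b_{n+1}|).$$
A shift invariant probability measure $\mu$ on $\mathcal X$ is *admissible* if $\int\kappa_0\,d\mu<\infty$. Its Lyapunov exponent is $\gamma_\mu=\lim_N\int L_N\,d\mu$, which is the average of the exponents of its ergodic components.

A *finite gap set* $\mathfrak e$ is a finite union of nondegenerate compact intervals. Its isospectral torus $\mathcal T_{\mathfrak e}$ consists of the matrices with spectrum $\mathfrak e$ that are reflectionless on $\mathfrak e$. We use the metric $d(J,J')=\sum_n2^{-|n|}(|a_n-a_n'|+|b_n-b_n'|)$.

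### Previous results

Krüger [Kr] assumes $C_0^{-1}\le a_n\le C_0$ and $|b_n|\le C_0$. At real energies his results are as follows.

* **(K1)** If $\mu_{N_j}\to\mu$, then $\limsup_jL_{N_j}=\gamma_\mu$ a.e.
* **(K2)** If this function vanishes a.e. on $B$, then $\mu$-a.e. matrix is reflectionless on $B$. This uses Kotani theory [Ko, Si83].
* **(K3)** If the essential spectrum is a finite gap set $\mathfrak e$ on which the exponent vanishes a.e., then $\frac1N\sum_{n=1}^Nd(J^{(n)},\mathcal T_{\mathfrak e})\to0$.

Simon [Si09] had conjectured the conclusion of (K3) whenever the half-line essential spectrum is $\mathfrak e$ and $(a_1\cdots a_N)^{1/N}\to\operatorname{cap}\mathfrak e$. Eichinger, Lukić and Young [ELY, Theorem 1.10] proved this without a lower bound on $a_n$. These results are qualitative, as are the related theorems of Breimesser–Pearson [BP] and Remling [Re]. They say nothing about reflectionlessness when the exponent is small but positive.

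The known sum rules [KS, NPVY, Yu, BD] are quantitative, but they use special weights on the whole essential spectrum. In particular, Yuditskii [Yu] obtains square summable distances to $\mathcal T_{\mathfrak e}$ under Killip–Simon conditions.

### New results

For $0<\tau<1$ and $s\in\mathbb R$, define finite positive measures $\rho^\pm=\rho^\pm_{n,\tau,s}$ by
$$\int\frac{d\rho^+(E)}{E-z}=\frac1{s-\tau z-a_n^2m^+_{n+1}(z)},\qquad \int\frac{d\rho^-(E)}{E-z}=\frac1{b_n-s-(1-\tau)z-a_{n-1}^2m^-_{n-1}(z)}.$$
These are the spectral measures of the two half-lines obtained by cutting site $n$ into pieces with masses $\tau,1-\tau$ and potentials $s,b_n-s$. For real, compactly supported $\phi\in L^2(\mathbb R)$ set
$$D_n(\phi)=\frac14\int_0^1\!\!\int_{\mathbb R}\Big(\int\phi\,d\rho^+_{n,\tau,s}-\int\phi\,d\rho^-_{n,\tau,s}\Big)^2ds\,d\tau .$$
Thus $D_n(\phi)$ is $D_0(\phi)$ evaluated at $J^{(n)}$. By Lemma 5 below, $J$ is reflectionless on $B$ if and only if $D_0(\phi)=0$ for all $\phi$ vanishing off $B$.

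**Theorem 1 (sum rule).** For every $J\in\mathcal X$, every $N\ge1$, and every real $\phi$ of bounded variation supported in $[-R,R]$,
$$\Big|\int\phi(E)^2\log\|T_N(E)\|\,dE-\sum_{n=1}^ND_n(\phi)\Big|\le C_R\,(\kappa_0+\kappa_N)\operatorname{Var}(\phi)^2 .$$
The constant depends only on $R$.

In Krüger's class this says $\int\phi^2L_N\,dE=\int D_0(\phi)\,d\mu_N+O(1/N)$, uniformly in $J$. No convergence of $\mu_N$ is assumed.

**Theorem 2 (Plancherel formula).** Let $\phi\in L^2$ be real and compactly supported.

(a) For every admissible $\mu$,
$$\int D_0(\phi)\,d\mu=\int\phi^2\gamma_\mu\,dE .$$

(b) Suppose $\mu_{N_j}\to\mu$ weakly on $\mathcal X$, and $\kappa_0$ is uniformly integrable with respect to the $\mu_{N_j}$. Then $L_{N_j}\to\gamma_\mu$ in $L^1_{\rm loc}(\mathbb R)$, $\limsup_jL_{N_j}=\gamma_\mu$ a.e., and
$$\lim_j\frac1{N_j}\sum_{n=1}^{N_j}D_n(\phi)=\int\phi^2\gamma_\mu\,dE .$$

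Part (b) contains (K1). Statement (K2), including Kotani's reflectionless theorem, is the case in which the right side of (a) is zero.

**Corollary 3 (local Szegő theorem).** Assume $\sup_{n\ge0}\kappa_n<\infty$. Let $\sigma'$ be the density of the absolutely continuous part of the spectral measure $\sigma$ of $J_{[1,\infty)}$. For $\phi$ as in Theorem 1,
$$\int\phi^2\log\sigma'\,dE>-\infty\iff\sum_{n\ge1}D_n(\phi)<\infty .$$

Nothing is assumed about the spectrum outside the support of $\phi$.

**Theorem 4 (stability).** For every finite gap set $\mathfrak e$ there is a constant $C_{\mathfrak e}$ with the following property. If $J$ is bounded and $\sigma_{\rm ess}(J_{[1,\infty)})\subset\mathfrak e$, then
$$\frac1N\sum_{n=1}^Nd(J^{(n)},\mathcal T_{\mathfrak e})^2\le C_{\mathfrak e}\log\frac{\operatorname{cap}\mathfrak e}{(a_1\cdots a_N)^{1/N}}+o(1)\qquad(N\to\infty).$$

No lower bound on $a_n$ is needed. The theorem of [ELY] is the case in which the logarithm tends to zero.

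The linear dependence cannot be improved in general. For $\mathfrak e=[-2,2]$, $b_n=0$ and $a_n=1+(-1)^nt$, the left side is $9t^2$, and the logarithm tends to $-\frac12\log(1-t^2)$.

**Sources of the method.** The key formula (3.1) is a two-energy version of Kotani's identity [Ko, Si83]. The quantity $D_n$ is an $L^2$ version of the value distribution discrepancy of [BP]. Passing to invariant measures is Krüger's idea. A Hilbert space representation of logarithmic energy also underlies Suragan's recent proof of the nonlinear Hausdorff–Young inequality [Su], which is not used here.

## 2. Preliminaries

Define a holomorphic map $M_n:\mathbb C\setminus\mathbb R\to\mathbb C_+$ by
$$M_n=m^+_{n+1}\ \text{ on }\mathbb C_+,\qquad M_n=1/(a_n^2m_n^-)\ \text{ on }\mathbb C_- .$$
Reflectionlessness means $M_0(E+i0)=M_0(E-i0)$. Coefficient stripping gives the same recursion on both half-planes:
$$-1/M_{n-1}=z-b_n+a_n^2M_n. \tag{2.1}$$

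Say that a holomorphic map $h:\mathbb C_\pm\to\mathbb C_+$ has *size $\kappa$* if $|h|+1/\operatorname{Im}h\le e^{C\kappa}$ at $\pm i$, with $C$ an absolute constant. The Herglotz representation then gives, on any bounded set,
$$|h(z)|+1/\operatorname{Im}h(z)\le C'e^{C\kappa}/|\operatorname{Im}z|. \tag{2.2}$$
For $m=m^+_{n+1}(i)$ we have $1\le|1/m|\le1+|b_{n+1}|+a_{n+1}^2$ and $\operatorname{Im}m\ge|m|^2$. Similar bounds hold for $m_n^-$ and for finite truncations. Hence these functions, and $M_n$, have size $\kappa_n$.

Let $\mathcal H=L^2((0,1)\times\mathbb R,d\tau\,ds)$, with inner product linear in the first slot. Set
$$g_n(z)=g_n(z;\tau,s)=\frac1{s-\tau z-a_n^2M_n(z)} .$$
By (2.1), $\tau z+a_n^2M_n$ is a convex combination of $a_n^2M_n$ and $b_n-1/M_{n-1}$, so it lies in $\mathbb C_+$. Also by (2.1),
$$g_n(z)=\pm\int\frac{d\rho^\pm_{n,\tau,s}(E)}{E-z},\qquad z\in\mathbb C_\pm. \tag{2.3}$$
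For $\zeta,\eta\in\mathbb C_+$, the residue theorem gives
$$\int\frac{ds}{(s-\zeta)(s-\bar\eta)}=\frac{2\pi i}{\zeta-\bar\eta},\qquad\int\frac{ds}{(s-\zeta)(s-\eta)}=0. \tag{2.4}$$
In particular, on bounded sets,
$$\|g_n(z)\|^2\le C'e^{C(\kappa_{n-1}+\kappa_n)}/|\operatorname{Im}z|. \tag{2.5}$$

**Lemma 5.** (a) $\sqrt{D_n}$ is a seminorm on $L^2[-R,R]$, and $D_n(\phi)\le C_R(\kappa_{n-1}+\kappa_n)\|\phi\|_2^2$.

(b) $J$ is reflectionless on a Borel set $B$ if and only if $D_0(\phi)=0$ for all $\phi$ vanishing off $B$.

*Proof.* Let $h$ be bounded and continuous on $\mathbb R$, with Poisson extension $\tilde h$. Then
$$\frac1\pi\int h(s)\operatorname{Im}g_n(z)\,ds=\tilde h(\tau z+a_n^2M_n(z)).$$
By (2.3), the left side is the Poisson integral of the measure $\int h(s)\rho^\pm ds$. Taking boundary values gives the spectral averaging formula
$$\int h(s)\rho^\pm_{n,\tau,s}\,ds=\tilde h\big(\tau E+a_n^2M_n(E\pm i0)\big)\,dE. \tag{2.6}$$

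For $h=1$ this is Lebesgue measure. Moreover,
$$\rho^+([-R,R])\le(1+R^2)\operatorname{Im}g_n(i)\le\frac{1+R^2}{\tau+a_n^2\operatorname{Im}m^+_{n+1}(i)} .$$
By Cauchy–Schwarz, $\iint(\int\phi\,d\rho^+)^2ds\,d\tau\le C_R\kappa_n\|\phi\|_2^2$. The same holds for $\rho^-$ with $\kappa_{n-1}$. This proves (a).

For (b), integrate $\phi$ against (2.6) with $h\in C_c(\mathbb R)$. If $J$ is reflectionless on $B$, the two signs give the same result for all $h$ and $\tau$, so $D_0(\phi)=0$.

Conversely, suppose all these $D_0(\phi)$ vanish. Then the two integrated right sides agree for a.e. $\tau$, and hence at $\tau=0$ by continuity. Countably many functions $\tilde h$ separate the points of $\overline{\mathbb C_+}$, so $M_0(E+i0)=M_0(E-i0)$ a.e. on $B$. ∎

## 3. Proof of Theorem 1

### Step 1. A telescoping identity

Let $z,w\in\mathbb C\setminus\mathbb R$, *possibly in different half-planes*. Put $\Lambda_n=\log\big(M_n(z)-\overline{M_n(w)}\big)$. Logarithms of points of $\mathbb C_+$ are always principal. By (2.4) and (2.1),
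$$\begin{aligned}\frac{z-\bar w}{2\pi i}\langle g_n(z),g_n(w)\rangle&=\int_0^1\frac{(z-\bar w)\,d\tau}{\tau(z-\bar w)+a_n^2\big(M_n(z)-\overline{M_n(w)}\big)}\\&=\log\Big(\frac{-1}{M_{n-1}(z)}+\frac1{\overline{M_{n-1}(w)}}\Big)-\Lambda_n-2\log a_n .\end{aligned}$$
For $\zeta,\eta\in\mathbb C_+$ we have
$$\log(-1/\zeta+1/\bar\eta)=\log(\zeta-\bar\eta)-\log\zeta-\overline{\log\eta}.$$
Indeed, both sides are continuous, have the same exponential, and agree at $\zeta=\eta$. Put $W=-\sum_{n=1}^N\log(a_nM_{n-1})$. Summing over $n$ gives
$$\frac{z-\bar w}{2\pi i}\sum_{n=1}^N\langle g_n(z),g_n(w)\rangle=\Lambda_0-\Lambda_N+W(z)+\overline{W(w)}. \tag{3.1}$$

### Step 2. The transfer matrix

Let $p=p_N=\det(z-J_{[1,N]})/(a_1\cdots a_N)$ be the $N$-th orthonormal polynomial. Let $\alpha$ and $\beta$ be the $(1,1)$ and $(N,N)$ entries of $(J_{[1,N]}-z)^{-1}$. Let $\tilde\alpha$ be $\alpha$ with $N-1$ in place of $N$, and $\tilde\alpha=0$ if $N=1$. By Cramer's rule,
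$$T_N=p\begin{pmatrix}1&\alpha\\-a_N^2\beta&-a_N^2\beta\tilde\alpha\end{pmatrix}.$$
Hence, on $\mathbb R$,
$$0\le\log\frac{\|T_N\|}{|p|}\le C\kappa_N+\log^+|\alpha|+\log^+|\beta|+\log^+|\tilde\alpha| .$$
Boole's identity says that the Stieltjes transform of a finitely supported probability measure exceeds $t$ in modulus on a set of length $2/t$. So the last three terms have universally bounded $L^3(\mathbb R)$ norms, and
$$\int|v|\log\frac{\|T_N\|}{|p|}\,dE\le C\kappa_N\big(\|v\|_1+\|v\|_{3/2}\big). \tag{3.2}$$

### Step 3. The remainder kernel

Define
$$\mathcal E(z,w)=\sum_{n=1}^N\langle g_n(z),g_n(w)\rangle-2\int\frac{\log|p(E)|\,dE}{(E-z)(E-\bar w)} .$$
Write $y=\operatorname{Im}z$, $y'=\operatorname{Im}w$, $\kappa=\kappa_0+\kappa_N$ and $\ell(y)=\log(2+1/|y|)$. We claim that on any bounded set
$$|\mathcal E(z,w)|\le C\kappa\,\frac{\ell(y)+\ell(y')}{|y|+|y'|}, \tag{3.3}$$
where $C$ depends only on the set.

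Let $\Theta$ be a branch of $\log p$ on $\mathbb C_+$, and extend it by $\Theta(\bar z)=-\overline{\Theta(z)}$. Since $p$ has only real zeros, the Schwarz formula
$$i\Theta(z)=c+\frac1\pi\int\Big(\frac1{E-z}-\frac E{1+E^2}\Big)\log|p(E)|\,dE$$
holds on both half-planes with the same real $c$. Put $\Xi=W-\Theta$. Then (3.1) becomes
$$\frac{z-\bar w}{2\pi i}\,\mathcal E(z,w)=\Lambda_0-\Lambda_N+\Xi(z)+\overline{\Xi(w)}. \tag{3.4}$$

By (2.1), $T_N(-M_0,1)^{\mathsf T}=\lambda(-M_N,1)^{\mathsf T}$ with $\lambda=(-1)^Ne^{-W}$. The first row of $T_N$ and the second row of $T_N^{-1}$ give
$$\lambda=p\,(M_0-\alpha)/M_N,\qquad1/\lambda=-p\,\beta\,(a_N^2M_N-1/\beta).$$
Consequently there are real constants $c_\pm$ such that
$$\Xi=\begin{cases}\log\beta+\log(a_N^2M_N-1/\beta)+ic_+&\text{on }\mathbb C_+,\\ \log M_N-\log(M_0-\alpha)+ic_-&\text{on }\mathbb C_- .\end{cases}$$
Each function under a logarithm maps the indicated half-plane into $\mathbb C_+$ and has size $\kappa$.

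Only the difference $c_+-c_-$ enters (3.4). The left side of (3.4) vanishes at $w=\bar z$, so taking imaginary parts there gives $|c_+-c_-|\le6\pi$. By (2.2), the right side of (3.4) is therefore $O\big(\kappa(\ell(y)+\ell(y'))\big)$.

This proves (3.3) when $|z-\bar w|\ge|y'|/2$, since then $|y|+|y'|\le5|z-\bar w|$. In the remaining disc, $\mathcal E(\cdot,w)$ is holomorphic and the maximum principle gives (3.3).

### Step 4. Test functions

We use the Helffer–Sjöstrand method. Let $\phi\in C^1$ be real and supported in $[-R,R]$. Fix a smooth, real, even function $\chi$ supported in $[-1,1]$ and equal to $1$ near $0$. Put
$$\psi(x+iy)=\frac1\pi\bar\partial\big(\phi(x)\chi(y)\big)=\frac{\phi'(x)\chi(y)+i\phi(x)\chi'(y)}{2\pi},\qquad\phi_\pm(E)=\int_{\mathbb C_\pm}\frac{\psi(z)}{E-z}\,dA(z).$$
By symmetry $\phi_-=\overline{\phi_+}$, and by the Cauchy–Pompeiu formula $\phi_++\phi_-=\phi$. The bound $\int|\psi(z)||E-z|^{-1}dA\le C_\phi/(1+|E|)$ justifies the changes in the order of integration below.

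By (2.5), the integral $u_n=\int\psi(z)g_n(z)\,dA$ converges in $\mathcal H$. By (2.3),
$$u_n=\int\phi_+\,d\rho^+-\int\phi_-\,d\rho^-,\qquad\operatorname{Re}u_n=\frac12\int\phi\,d(\rho^+-\rho^-).$$
The second formula in (2.4) gives $\iint u_n^2\,ds\,d\tau=0$. Hence $\|u_n\|^2=2\|\operatorname{Re}u_n\|^2$, that is,
$$2D_n(\phi)=\iint\psi(z)\overline{\psi(w)}\,\langle g_n(z),g_n(w)\rangle\,dA(z)\,dA(w). \tag{3.5}$$
Summing over $n$,
$$2\sum_{n=1}^ND_n(\phi)-2\int\phi^2\log|p|\,dE=\iint\psi(z)\overline{\psi(w)}\,\mathcal E(z,w)\,dA(z)\,dA(w).$$
The bound in (3.3) is integrable over $(y,y')\in[-1,1]^2$. So the right side has modulus at most
$$C_R\kappa(\|\phi'\|_1+\|\phi\|_1)^2\le C_R'\,\kappa\operatorname{Var}(\phi)^2.$$
Now (3.2) with $v=\phi^2$ proves the theorem for $\phi\in C^1$. Mollification does not increase the variation, so Lemma 5(a) gives the general case. ∎

## 4. Proofs of Theorem 2 and Corollary 3

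Write $\mathbb E$ for integration against $\mu$.

**Proof of Theorem 2(a).** We have $0\le\mathbb EL_N(E)\le\mathbb EL_1(E)\le C_\mu+\log(1+|E|)$. For $\phi$ of bounded variation, take expectations in Theorem 1, divide by $N$, and use dominated convergence. Lemma 5(a) extends the identity to $L^2$. ∎

The same argument, applied to (3.2) and (3.3), gives
$$\mathbb E\langle g_n(z),g_n(w)\rangle=2\int\frac{\gamma_\mu(E)\,dE}{(E-z)(E-\bar w)},\qquad z,w\in\mathbb C\setminus\mathbb R. \tag{4.1}$$

**Proof of Theorem 2(b).** Uniform integrability implies that $\mu$ is admissible and that $\max_{0\le n\le N_j}\kappa_n=o(N_j)$. It also implies that the $L_{N_j}$ are locally uniformly bounded.

The $m$-functions are continuous on $\mathcal X$, by strong resolvent convergence. By (3.5), (2.4) and (2.5), $D_0(\phi)$ is continuous on $\mathcal X$ for $\phi\in C_c^1$. Lemma 5(a) extends this to $\phi\in L^2$ and shows that $D_0(\phi)$ is uniformly integrable. Hence
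$$\int D_0(\phi)\,d\mu_{N_j}\to\mathbb ED_0(\phi)=\int\phi^2\gamma_\mu\,dE .$$
Theorem 1 with $\phi=1_I$ now gives $\int_IL_{N_j}\to\int_I\gamma_\mu$ for every bounded interval $I$.

Next, split $T_N$ into blocks of length $k$ and average over the $k$ offsets:
$$\log\|T_N(E)\|\le\frac1k\sum_{n=0}^{N-k}\log\|T_k(E;J^{(n)})\|+C_Ek\max_{1\le n\le N}\kappa_n .$$
The $n$-th summand is at most $C_E(\kappa_{n+1}+\dots+\kappa_{n+k})$, so uniform integrability gives $\limsup_jL_{N_j}(E)\le\mathbb EL_k(E)$. Letting $k\to\infty$ shows that $\limsup_jL_{N_j}\le\gamma_\mu$ everywhere.

Thus $(L_{N_j}-\gamma_\mu)^+\to0$ in $L^1(I)$. Since the integrals over $I$ converge, $L_{N_j}\to\gamma_\mu$ in $L^1(I)$. A subsequence converges a.e., so the $\limsup$ equals $\gamma_\mu$ a.e. ∎

**Proof of Corollary 3.** We have $\log p_N^2\le p_N^2\sigma'-\log\sigma'$ and $\int p_N^2\sigma'\le1$. Therefore
$$2\int\phi^2\log|p_N|\le\|\phi\|_\infty^2-\int\phi^2\log\sigma' .$$
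If the right side is finite, then (3.2) and Theorem 1 bound the partial sums of $\sum D_n(\phi)$.

For the converse we use the semicontinuity argument of [KS]. Run (2.1) on $\mathbb C_+$ from the value $i$ at site $N$ down to site $0$. The result is the Stieltjes transform of a probability measure $\sigma_N$ with density
$$\pi^{-1}\|T_N(1,0)^{\mathsf T}\|^{-2}\ge\pi^{-1}\|T_N\|^{-2}.$$
The limit point condition gives $\sigma_N\to\sigma$ weakly. The entropy $\sigma\mapsto\int\phi^2\log\sigma'$ is weakly upper semicontinuous [KS, Section 5]. Hence
$$\int\phi^2\log(\pi\sigma')\ge-2\liminf_N\int\phi^2\log\|T_N\| .$$
By Theorem 1, the right side is finite if $\sum D_n(\phi)<\infty$. ∎

## 5. A variance bound for Krein functions

Write $M=M_0$, $h^*(z)=\overline{h(\bar z)}$ for any function $h$, and $G_{jk}=\langle\delta_j,(J-z)^{-1}\delta_k\rangle$. On $\mathbb C_+$, the standard formulas for the Green function read
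$$a_0^2G_{00}=\frac1{M^*-M},\qquad G_{11}=\frac{MM^*}{M^*-M},\qquad H:=1-2a_0G_{01}=\frac{M^*+M}{M^*-M}. \tag{5.1}$$
Set $F_\infty=a_0^2G_{00}$. For $\theta\in\mathbb R$ set
$$F_\theta=\frac{(M-\theta)(M^*-\theta)}{M^*-M}=\langle v,(J-z)^{-1}v\rangle-\theta,\qquad v=\delta_1+\theta a_0\delta_0 .$$
These are nonconstant Herglotz functions. Their Krein functions are $\xi_\theta(E)=\pi^{-1}\arg F_\theta(E+i0)\in[0,1]$.

**Lemma 6.** Let $\mu$ be admissible with $a_0\le A$ a.s. Let $0<r\le1$ and $I=[E_0-2r,E_0+2r]$. There is a random variable $X\ge0$ with $\mathbb EX\le C_A\int_I\gamma_\mu\,dE$ such that, almost surely,
$$\Big|\int\phi\,(\xi_\theta-\tfrac12)\,dE\Big|^2\le X .$$
This holds simultaneously for all $\theta\in\mathbb R\cup\{\infty\}$ and all real $\phi\in C^3$ supported in $|E-E_0|\le r/4$ with $|\phi^{(k)}|\le r^{-k}$ for $0\le k\le3$.

*Proof.* Let $B$ be the open disc of radius $r$ about $E_0$, and $B'$ the concentric closed disc of radius $r/2$. Put
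$$z_0=E_0+ir/2,\qquad\zeta=M(z_0),\qquad f=\frac{M-\zeta}{M-\bar\zeta}.$$
Then $|f|<1$ on $\mathbb C\setminus\mathbb R$ and $f(z_0)=0$. We first show that $f$ is close to a function holomorphic in all of $B$.

*Step 1: approximating $g_n$.* The functions $(E-z)^{-1}$, $z\notin\mathbb R$, span a dense subspace of $L^2(2\gamma_\mu dE)$. By (4.1) there are isometries
$$\mathcal U_n:L^2(2\gamma_\mu dE)\to L^2(\mu;\mathcal H),\qquad\mathcal U_n(E-z)^{-1}=g_n(z).$$
Define
$$k_n(z)=\sum_{j\ge0}(z-E_0)^j\,\mathcal U_n\big(1_{\mathbb R\setminus I}(E-E_0)^{-j-1}\big).$$
The coefficients have norm $O((2r)^{-j})$, so $k_n$ is almost surely an $\mathcal H$-valued holomorphic function on $B$.

For $z\in B\setminus\mathbb R$ we have $g_n(z)-k_n(z)=\mathcal U_n\big(1_I(E-z)^{-1}\big)$. Hence $y^2\,\mathbb E\|g_n(z)-k_n(z)\|^2\le2\int_I\gamma_\mu$. It follows that
$$X_0=r^{-2}\sum_{n=0}^1\int_By^2\|g_n-k_n\|^2dA\quad\text{satisfies}\quad\mathbb EX_0\le4\pi\int_I\gamma_\mu .$$

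*Step 2: approximating $f$.* We have $g_0=(s-\tau z-Y)^{-1}$ with $Y=a_0^2M$. In the variables $(1-\tau,\,s-b_1)$, formula (2.1) gives $g_1$ the form $(s+\tau z-Y)^{-1}$ with $Y=-1/M$. The product of the two functions $Y$ has modulus $a_0^2$. So we can choose $n\in\{0,1\}$ such that $\eta=Y(z_0)$ satisfies $|\eta|\le A$.

Let $t=\min(1,\operatorname{Im}\eta/(2r))$. Using the sign and variables that belong to this $n$, define functionals on $\mathcal H$ by
$$\Phi_z(u)=\frac1t\int_0^t\!\!\int_{\mathbb R}\frac{u(\tau,s)}{s\mp\tau z-\bar\eta}\,ds\,d\tau,\qquad z\in B .$$
The pole in $s$ has imaginary part at most $-\operatorname{Im}\eta/2$. So $\Phi_z$ is holomorphic in $z\in B$, and (2.4) gives
$$\|\Phi_z\|^2\le\frac{2\pi}{t\operatorname{Im}\eta},\qquad1-\frac{\operatorname{Im}\eta}\pi\Phi_z(g_n(z))=\frac{Y(z)-\eta}{Y(z)-\bar\eta}.$$
Since $Y$ is the image of $M$ under an automorphism of $\mathbb C_+$, the last function is a unimodular multiple of $f$.

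Replacing $g_n$ by $k_n$ therefore produces a function $h$, holomorphic on $B$, with
$$|f-h|^2\le\frac{\operatorname{Im}\eta}{t}\|g_n-k_n\|^2\le(A+2)\|g_n-k_n\|^2 .$$
Thus
$$e^2:=r^{-4}\int_By^2|f-h|^2dA\le(A+2)\,r^{-2}X_0 .$$
It remains to prove $|\int\phi(\xi_\theta-\frac12)|\le Cre$. This is trivial if $e$ exceeds a fixed positive constant, so we may assume that $e$ is small.

*Step 3: for small $e$, $|h|\le0.9$ on $B'$ and $|f(\bar z_0)|\le0.9$.* Rescale so that $B$ is the unit disc, and consider any sequence of pairs $(f,h)$ with $e\to0$. By Hölder's inequality, $\int_B|h|^{1/2}dA$ stays bounded. By subharmonicity, the functions $h$ are locally bounded.

Along a subsequence, $h$ converges locally uniformly on $B$, and $f$ converges off $\mathbb R$ to the same limit. This limit is bounded by $1$ and vanishes at $z_0$. By Schwarz–Pick it is bounded by $4/5$ on $B'$. This proves the claim.

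Schwarz–Pick on each half-plane now gives $1-|f(z)|\ge c|y|/r$ on $B'$.

*Step 4: conclusion.* Put $\omega=(\theta-\zeta)/(\theta-\bar\zeta)$, with $\omega=1$ if $\theta=\infty$. On the unit bidisc let
$$\Psi(u,v)=\log(1-\bar\omega u)+\log(1-\omega v)-\log(1-uv).$$
We have $|\operatorname{Im}\Psi|<\pi/2$, because
$$2e^{-\Psi}=\frac{1+\bar\omega u}{1-\bar\omega u}+\frac{1+\omega v}{1-\omega v}$$
has positive real part.

Let $\mathcal L=\Psi(f,f^*)$. Substitution shows that on $\mathbb C_+$ the function $e^{\mathcal L}$ is a positive multiple of $-iF_\theta$. So $\operatorname{Im}\mathcal L=\arg F_\theta-\pi/2$ there. Also $\mathcal L(\bar z)=\overline{\mathcal L(z)}$.

The function $\tilde\phi=(\phi+iy\phi'-\frac12y^2\phi'')\chi(4y/r)$ is supported in $B'$ and satisfies $|\bar\partial\tilde\phi|\le Cy^2/r^3$. Since $\mathcal L$ grows at most logarithmically as $y\to0$, Stokes' theorem gives
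$$\pi\int\phi\,(\xi_\theta-\tfrac12)\,dE=\int\mathcal L\,\bar\partial\tilde\phi\,dA=\int\big(\Psi(f,f^*)-\Psi(h,h^*)\big)\bar\partial\tilde\phi\,dA .$$
The second equality holds because $\Psi(h,h^*)$ is holomorphic near $B'$.

By Step 3, the difference in the last integral has modulus at most $C\frac r{|y|}(|f-h|+|f^*-h^*|)$. The integral is therefore bounded by
$$Cr^{-2}\int_B|y||f-h|\,dA\le Cre .$$
The lemma follows with $X=C(A+2)X_0$. ∎

## 6. Proof of Theorem 4

In this section constants depend only on $\mathfrak e$. Let $q$ be the number of bounded gaps. Put $Q(z)=\prod_{x\in\partial\mathfrak e}(z-x)$, with $\sqrt Q\sim z^{q+1}$ at infinity. Let $\|J-J'\|_K$ be the largest difference of coefficients with index $|n|\le K$.

We use the following standard description of $\mathcal T=\mathcal T_{\mathfrak e}$ [Te, Chapters 8–9]. Let $\mathcal O_j$ be the smooth oval $\{(\lambda,v):v^2=Q(\lambda)\}$ over the closure of the $j$-th gap.

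* **(T1)** $\mathcal T$ is in bijection with $\mathcal O_1\times\dots\times\mathcal O_q$. The point $(\lambda_j,v_j)_j$ corresponds to the matrix with $G_{11}=-U/\sqrt Q$ and $H=V/\sqrt Q$. Here $U=\prod(z-\lambda_j)$, and $V$ is the polynomial with $V=\sqrt Q+O(z^{q-1})$ and $V(\lambda_j)=v_j$.
* **(T2)** The coefficients $a_0,b_0$ are smooth functions on this product. The Abel map is a diffeomorphism from it onto $\mathbb R^q/\mathbb Z^q$ and conjugates the shift to a translation.

Expansion at infinity shows that, on $\mathcal T$, the coefficients of $U$ and $V$ are polynomials in finitely many $a_n,b_n$. Distinct gaps are separated, so $(\lambda_j,v_j)_j$ is a Lipschitz function of these $a_n,b_n$. Translations are isometries, so (T2) gives an integer $K$ with
$$\|J'-J''\|_\infty\le C\|J'-J''\|_K,\qquad J',J''\in\mathcal T. \tag{6.1}$$

**Proposition 7.** If $\mu$ is admissible and $\sigma(J)\subset\mathfrak e$ for $\mu$-a.e. $J$, then
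$$\mathbb E\,d(J,\mathcal T)^2\le C_{\mathfrak e}\,\delta(\mu),\qquad\text{where }\delta(\mu)=\log\operatorname{cap}\mathfrak e-\mathbb E\log a_0 .$$

*Proof. Step 1: the deficit.* Let $\nu$ be the equilibrium measure of $\mathfrak e$. Its density is comparable to $\operatorname{dist}(E,\partial\mathfrak e)^{-1/2}$, and so lies in $L^{3/2}$. The potential $\int\log|E-t|\,d\nu(E)$ equals $\log\operatorname{cap}\mathfrak e$ for $t\in\mathfrak e$, and it is bounded on the convex hull of $\mathfrak e$.

The zeros of $p_N$ lie in this hull. At most four lie in each gap, because decoupling $[1,N]$ is a rank four perturbation. Hence
$$\int\log|p_N|\,d\nu=N\log\operatorname{cap}\mathfrak e-\sum_{n=1}^N\log a_n+O(1).$$
Take expectations, divide by $N$, and use (3.2). This gives
$$\int\gamma_\mu\,d\nu=\delta(\mu). \tag{6.2}$$

*Step 2: the Krein functions.* Choose a smooth Whitney partition of unity $(\chi_k)$ on the interior of $\mathfrak e$ with the following properties:

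* $\chi_k$ is supported in $|E-E_k|\le r_k/4$, where $r_k\le1$, and $|\chi_k^{(j)}|\le Cr_k^{-j}$ for $j\le3$;
* the intervals $I_k=[E_k-2r_k,E_k+2r_k]$ lie in $\mathfrak e$ and have bounded overlap;
* $\operatorname{dist}(I_k,\partial\mathfrak e)\asymp r_k$.

There are boundedly many intervals at each dyadic scale, so $\sum r_k^{1/2}<\infty$. Let $X_k$ be given by Lemma 6 for $I_k$, and put $\varepsilon=\varepsilon(J)=\sum_kX_k^{1/2}$. By Cauchy–Schwarz and (6.2),
$$\mathbb E\varepsilon^2\le C\sum_kr_k^{-1/2}\int_{I_k}\gamma_\mu\,dE\le C\delta(\mu). \tag{6.3}$$

Let $\Gamma$ be the circle $|z|=1+\max_{x\in\mathfrak e}|x|$. Continue $F_\theta$ and $H$ analytically to $\overline{\mathbb C}\setminus\mathfrak e$, and set
$$\hat F_\theta(z)=F_\theta(z)\exp\Big(-\int_{\mathfrak e}\frac{\xi_\theta(E)-\frac12}{E-z}\,dE\Big),\qquad\theta\in\{0,1,\infty\}.$$
Apply Lemma 6 to the real and imaginary parts of $\chi_k(E)/(E-z)$ and sum over $k$. This gives $\hat F_\theta=F_\theta+O(\varepsilon)$ on $\Gamma$.

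*Step 3: a nearby point of the torus.* We claim that there is $J'\in\mathcal T$ with
$$\|J-J'\|_{K+1}\le C\varepsilon(J). \tag{6.4}$$
We may assume that $\varepsilon$ is small.

By the exponential Herglotz representation, $\hat F_\theta$ has Krein function $\frac12$ on $\mathfrak e$ and $\xi_\theta$ elsewhere. On each component of $\mathbb R\setminus\mathfrak e$ the function $F_\theta$ is increasing, so $\xi_\theta$ has at most one jump there, from $1$ to $0$. Hence $\hat F_\theta$ is a constant times a finite product of real linear factors and factors $(z-x)^{\pm1/2}$, one of the latter for each $x\in\partial\mathfrak e$. Therefore
$$U=-\sqrt Q\,\hat F_0,\qquad\tilde U=-\sqrt Q\,\hat F_\infty,\qquad V=\sqrt Q\,(\hat F_0+\hat F_\infty-\hat F_1)$$
are real polynomials.

The behaviour at infinity shows that $\deg\tilde U\le q$ and that $V$ is monic of degree $q+1$. The function $F_0=G_{11}$ is positive to the left of $\mathfrak e$ and negative to the right. So the product formula gives $U=\prod_{j=1}^q(z-\lambda_j)$, with $\lambda_j$ in the closure of the $j$-th gap.

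By (5.1), $H=F_0+F_\infty-F_1$ and $H^2-4F_0F_\infty=1$. Hence
$$V^2-4U\tilde U=Q+O(\varepsilon)$$
on $\Gamma$, and therefore coefficientwise. This has two consequences:

* the $z^q$ coefficients of $V$ and $\sqrt Q$ differ by $O(\varepsilon)$;
* $V(\lambda_j)^2-Q(\lambda_j)=O(\varepsilon)$ for each $j$.

Since $Q$ has simple zeros, the gradient of $v^2-Q(\lambda)$ does not vanish on $\mathcal O_j$. So $(\lambda_j,V(\lambda_j))$ lies within $O(\varepsilon)$ of a point $(\lambda_j',v_j')\in\mathcal O_j$.

Let $J'\in\mathcal T$ correspond to these points under (T1). By Lagrange interpolation at the separated nodes $\lambda_j'$, its two polynomials differ from $U$ and $V$ by $O(\varepsilon)$. Thus $G_{11}$ and $H$ for $J$ and for $J'$ differ by $O(\varepsilon)$ on $\Gamma$.

We have $|G_{11}|\ge c$ on $\Gamma$. By (5.1), the same $O(\varepsilon)$ bound therefore holds for
$$\frac1{m_1^+}=\frac{H+1}{2G_{11}},\qquad a_0^2m_0^-=\frac{H-1}{2G_{11}} .$$
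By the Hankel determinant formulas, the $a_n,b_n$ with $|n|\le K+1$ are smooth functions of finitely many Laurent coefficients of these two functions, near the compact set of values coming from $\mathcal T$. This proves (6.4).

*Step 4: all coefficients.* Let $\varepsilon_n=\varepsilon(J^{(n)})$, and let $J_n'\in\mathcal T$ be given by (6.4) for $J^{(n)}$. By (6.1),
$$\|(J_n')^{(1)}-J_{n+1}'\|_\infty\le C(\varepsilon_n+\varepsilon_{n+1}).$$
Summing, the $n$-th coefficients of $J$ and $J_0'$ differ by at most $C\sum_{|k|\le|n|}\varepsilon_k$. Hence $d(J,\mathcal T)\le C\sum_k2^{-|k|}\varepsilon_k$. Minkowski's inequality, invariance of $\mu$, and (6.3) finish the proof. ∎

**Proof of Theorem 4.** Let $\delta_N=\log\operatorname{cap}\mathfrak e-\int\log a_0\,d\mu_N$. If the theorem fails with the constant of Proposition 7, there are $\eta>0$ and $N_j\to\infty$ with
$$\int d(\cdot,\mathcal T)^2d\mu_{N_j}\ge C_{\mathfrak e}\delta_{N_j}+\eta .$$
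The left side is bounded, so $\delta_{N_j}$ is bounded above.

Pass to a subsequence along which $\mu_{N_j}$ converges to an invariant measure $\mu$ on the compact space of sequences with $0\le a_n\le\|J\|$ and $|b_n|\le\|J\|$. Since $\log a_0$ is upper semicontinuous,
$$\delta(\mu)\le\liminf_j\delta_{N_j}<\infty .$$
In particular, all $a_n$ are positive almost surely and $\mu$ is admissible.

Each point of $\operatorname{supp}\mu$ is a right limit of $J$. By Weyl's criterion, its spectrum lies in $\sigma_{\rm ess}(J_{[1,\infty)})\subset\mathfrak e$. Passing to the limit gives $\mathbb E\,d(\cdot,\mathcal T)^2\ge C_{\mathfrak e}\delta(\mu)+\eta$, which contradicts Proposition 7. ∎
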